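\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\large How Large Can the Entropy of a Quantized Surface Be\\
\vspace{2mm} at a Sharp Value of Its Area?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The maximum entropy of a quantized surface, taken over the exact area
eigenvalues not exceeding $N$, is found with an error $O(N^{-1/9})$, both
without a constraint on the total spin and with the projection or singlet
constraint. For the spectrum $\sqrt{j(j+1)}$ it equals
$\mu N-\ln^2N/(2\mu)+\ln^{3/2}N/(3\sqrt\mu)+\dots$, with infinitely many
fractional powers generated by the Pell equation. For the complete spectrum of
loop quantum gravity the leading correction is $-2\ln^3N/(\pi^2\mu^2)$. The
entropy of a randomly chosen state is shown to obey a Gaussian law.
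\end{abstract}

The subject of this article is the number of states of a quantized surface
which share one eigenvalue of its area. In loop quantum gravity (LQG)
\cite{rs,al} the area comes from punctures. A puncture of sort $i$ carries two
spins $j^u_i$, $j^d_i$, coupled to a spin $j^{ud}_i$, and has the statistical
weight $g_i=2j^{ud}_i+1$. With $\nu_i$ punctures of sort $i$, the area is
$A=\alpha\,l_p^2\,x$, where
\beq\label{area}
x=\sum_i\nu_ir_i,\qquad
r_i=\sqrt{2j^u_i(j^u_i+1)+2j^d_i(j^d_i+1)-j^{ud}_i(j^{ud}_i+1)}\,.
\eeq
The constant $\alpha$ contains the Immirzi parameter and plays no role below.
The sort with $r_i=0$ is excluded. The punctures being distinguishable, the
degeneracy of the eigenvalue $x$ is
\beq\label{D}
D(x)=\sum_{\sum\nu_ir_i=x}\nu!\,\prod_i\frac{g_i^{\nu_i}}{\nu_i!}\,,\qquad
\nu=\sum_i\nu_i .
\eeq
We are interested in the entropy and in its maximum,
\beq
S(x)=\ln D(x),\qquad S_{\max}(N)=\max_{x\le N}S(x).
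\eeq

Khriplovich and Korkin \cite{kk} maximized a single term of (\ref{D}) in the
Stirling approximation and obtained $S_{\max}\simeq\mu N$, where
\beq\label{mu}
\sum_ig_ie^{-\mu r_i}=1 .
\eeq
They estimated the correction at $\ln^2N$ in order of magnitude. Most of the
later asymptotic work concerns the number of states summed over many
eigenvalues. Its logarithm has no growing correction in the absence of
constraints \cite{mei,cb}. The correction is $-\frac12\ln N$ with the
projection constraint \cite{dl,mei,gm}, and $-\frac32\ln N$ for $SU(2)$
singlets \cite{km,enp,su2}.

Much less is known about $D(x)$ itself. Agullo et al.\ \cite{ag} reduced it to
Pell equations and gave exact generating functions. The bands in which the
large degeneracies cluster were studied in \cite{adf,bv2}. Barbero and
Villase\~nor \cite{bv} pointed out that a direct asymptotic analysis of $D(x)$
is hard, because the integers which label an eigenvalue depend on it
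erratically. The work closest to ours is that of Ghosh and Mitra \cite{fine}.
They observed that a sharp area imposes one constraint for each class of
commensurate $r_i$, so that the entropy is bounded by a linear function without
being linear. The number of effective constraints grows with the area, and it
is this growth that has to be controlled. Doing so, we obtain $S_{\max}$ up to
an error which tends to zero, formula (\ref{main}), and its expansions
(\ref{ex1}) and (\ref{ex3}).

Let us specify the class of models. Sorts with equal $r_i$ may be merged, their
weights being added; this does not change (\ref{D}). We assume that the numbers
$4r_i^2$ are positive integers and that, after merging,
$1\le g_i\le C(1+r_i)^C$. Here and below $c$ and $C$ are positive constants
which depend only on the model and may differ from place to place. A class of
mutually commensurate $r_i$ will be called a ladder. We assume that there are
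at least two ladders, and that all members of a ladder are integer multiples of
its lowest member. These assumptions will be checked in each example.

Denote the lowest members by $\omega_1<\omega_2<\dots$. A sort is then a pair
$i=(k,f)$ with $r_i=f\omega_k$; we put $g_{kf}=0$ if the multiple $f$ is
absent. The square roots of distinct square-free integers are linearly
independent over the rationals \cite{bes}. Hence an eigenvalue determines all
the integers $q_k$ in
\beq
x=\sum_kq_k\,\omega_k .
\eeq
By (\ref{mu}), the numbers $p_i=p_{kf}=g_{kf}e^{-\mu f\omega_k}$ are
probabilities. We define
\beq
a_k=\sum_ffp_{kf},\quad b_k=\sum_ff^2p_{kf},\quad u_k=\frac{a_k}{\sqrt{b_k}},
\quad\rho=\sum_ku_k^2,\quad\bar r=\sum_ip_ir_i,
\eeq
\beq
T=N/\bar r,\qquad L=\ln T,\qquad\lambda_k=Tp_{k1}.
\eeq
The Cauchy inequality gives $\rho\le1$. There are at most $4R^2$ sorts with
$r_i\le R$, and the bound on the weights gives
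\beq\label{tail}
\sum_{r_i>R}p_i\le C(1+R)^Ce^{-\mu R},\qquad
\frac{p_{kf}}{p_{k1}}\le Ce^{-\mu f\omega_k/3}\quad(f\ge2).
\eeq

We use a standard device, replacing the multinomial distribution by independent
Poisson ones. Let ${\cal P}(q,\lambda)=e^{-\lambda}\lambda^q/q!$. Denote by
$P_t$ and $\langle\dots\rangle_t$ probabilities and averages for independent
Poisson variables $\nu_i$ with means $tp_i$, and put $Y_k=\sum_ff\nu_{kf}$,
$X=\sum_k\omega_kY_k$. Inserting $\nu!=\int_0^\infty t^\nu e^{-t}dt$ in
(\ref{D}), we get the exact relation
\beq\label{poi}
D(x)\,e^{-\mu x}=\int_0^\infty dt\,P_t(X=x)
=\int_0^\infty dt\,\prod_kP_t(Y_k=q_k).
\eeq
We will write $t=T+s\sqrt T$ throughout.

Large deviations are controlled by the Bernstein inequality. Let
$Z=\sum\phi_i\nu_i$, where $\phi_i\ge0$ and
$\sum p_i\phi_i^2e^{c\phi_i}\le C\sum p_i\phi_i^2$. Then
$\ln\langle e^{\beta(Z-\langle Z\rangle)}\rangle_t\le C\beta^2\,{\rm Var}\,Z$
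for $|\beta|\le c$, and therefore
\beq\label{bern}
P_t\bigl(|Z-\langle Z\rangle_t|\ge E\bigr)\le
2\exp\bigl[-c\min(E^2/{\rm Var}\,Z,\;E)\bigr].
\eeq
By (\ref{tail}), this applies to $X$ and, uniformly in $k$, to $Y_k$.

Call a ladder low if $\omega_k\le3L/(4\mu)$, and high otherwise. There are
$O(L^2)$ low ladders, and each has $\lambda_k\ge T^{1/4}$. For the high ones,
\beq\label{high}
p_H\equiv\sum_{\rm high}\sum_{f\ge1}p_{kf}\le L^CT^{-3/4},\qquad
\sum_{\rm high}\sum_{f\ge2}p_{kf}\le L^CT^{-3/2}.
\eeq
Put $z_k=(q_k-Ta_k)/\sqrt{Tb_k}$, and call an eigenvalue regular if
\beq\label{reg}
|z_k|\le L^2\ \mbox{ for low }k,\qquad\sum_{\rm high}q_k\le T^{1/3},\qquad
q_k=0\ \mbox{ for }\omega_k>L^4 .
\eeq
We need two estimates, whose proofs are postponed to the end of the article.
The first is that for low $k$, $T/2\le t\le2T$ and $|y|\le L^5$,
\beq\label{A}
P_t(Y_k=q)=\frac{e^{-y^2/2}}{\sqrt{2\pi tb_k}}
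\bigl[1+O(L^{15}T^{-1/8})\bigr],\qquad y=\frac{q-ta_k}{\sqrt{tb_k}}\,.
\eeq
The second is that irregular eigenvalues are negligible:
\beq\label{B}
\sum_{x\ {\rm irregular},\ |x-N|\le\sqrt T}D(x)\,e^{-\mu x}\le e^{-cL^4}.
\eeq

Let us evaluate (\ref{poi}) for a regular $x$. Denote by $\Pi_t$ the product of
the factors belonging to the high ladders. A configuration contributing to it
has $\nu'\le T^{1/3}$ punctures, and its probability at $t$ differs from that
at $T$ by the factor $(t/T)^{\nu'}e^{-(t-T)p_H}$. Consequently,
\beq\label{Pi1}
\Pi_t=\Pi_T\bigl[1+O(L^4T^{-1/6})\bigr]\ \mbox{ for }|s|\le L^4,\qquad
\Pi_t\le e^{|s|}\,\Pi_T\ \mbox{ for all }s.
\eeq
Next, eliminating $\nu_{k1}$, we have
\[
\frac{P_T(Y_k=q)}{{\cal P}(q,\lambda_k)}=e^{-T\sum_{f\ge2}p_{kf}}
\sum_{\nu_{k2},\nu_{k3},\dots}\frac{q!}{(q-\sum_{f\ge2}f\nu_{kf})!}
\prod_{f\ge2}\frac{(Tp_{kf}/\lambda_k^f)^{\nu_{kf}}}{\nu_{kf}!}\,.
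\]
The sum is at least unity. Since $q!/(q-n)!\le q^n$ and
$Tp_{kf}/\lambda_k^f\le g_{kf}T^{1-f}$, it is at most
$\exp\sum_{f\ge2}g_{kf}q^fT^{1-f}$. For a high ladder and $q=q_k$, this does
not exceed $\exp(L^Cq_k^2/T)$, by (\ref{reg}). As
$\sum_{\rm high}q_k^2\le T^{2/3}$, we find with (\ref{high}) that
\beq\label{Pi2}
\Pi_T=\bigl[1+O(L^CT^{-1/3})\bigr]\prod_{\rm high}{\cal P}(q_k,\lambda_k).
\eeq

For the low ladders and $|s|\le L^4$, we use (\ref{A}) with
$y=(z_k-su_k)\sqrt{T/t}$:
\beq\label{low}
\prod_{\rm low}P_t(Y_k=q_k)=\bigl[1+O(L^CT^{-1/8})\bigr]
\prod_{\rm low}\frac{e^{-(z_k-su_k)^2/2}}{\sqrt{2\pi Tb_k}}\,.
\eeq
This is a Gaussian in $s$, centered at $s=O(L^3)$, with the inverse variance
$\sum_{\rm low}u_k^2=\rho+O(p_H)$. Its integral over $t$ in this region equals
its maximum times $\sqrt{2\pi T/\rho}$, with a relative error $O(T^{-1/2})$. In
particular, the region $|s|\le L^4$ contributes at least $e^{-CL^6}\Pi_T$ to
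(\ref{poi}). For $|s|>L^4$, the left-hand side of (\ref{low}) is at most
$P_t(Y_1=q_1)\le2e^{-cL^4|s|}$, by (\ref{bern}). According to (\ref{Pi1}), this
region contributes at most $e^{-cL^8}\Pi_T$ and can be dropped.

To collect the factors, introduce
\beq
h(\lambda)=-\ln\max_q{\cal P}(q,\lambda)
=\lambda-\lfloor\lambda\rfloor\ln\lambda+\ln\lfloor\lambda\rfloor!\,,
\eeq
and $\delta(q,\lambda)=-\ln{\cal P}(q,\lambda)-h(\lambda)\ge0$. We have
$h=\lambda$ for $\lambda<1$, and $h=\frac12\ln2\pi\lambda+O(1/\lambda)$ for
$\lambda\ge1$. Put
\beq\label{F}
F(T)=\sum_k\left[h(Tp_{k1})+\frac12\ln\frac{b_k}{p_{k1}}\right].
\eeq
A low ladder contributes $\frac12\ln(2\pi Tb_k)+O(T^{-1/4})$ to this sum. By
(\ref{tail}), the terms $\ln(b_k/p_{k1})$ of the high ladders add up to
$O(L^CT^{-1/2})$, and the ladders with $\omega_k>2L/\mu$ contribute $o(1)$ in
all. Thus $F=O(L^3)$, and the entropy of every regular eigenvalue is
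\beq\label{one}
S(x)=\mu x+\frac12\ln\frac{2\pi T}{\rho}-F(T)-\Delta(x)+O(T^{-1/9}),
\eeq
where
\beq
\Delta(x)=\frac12\min_s\sum_{\rm low}(z_k-su_k)^2
+\sum_{\rm high}\delta(q_k,\lambda_k)\ge0 .
\eeq

Now we maximize. The recurrence $D(x)=\sum_ig_iD(x-r_i)$, $D(0)=1$, gives
$D(x)\le e^{\mu x}$ by induction. Together with (\ref{B}), this shows that
$S(x)\le\mu N-cL^4$ for all $x<N-\sqrt T$ and for all irregular $x\le N$. For
the remaining $x\le N$, an upper bound follows from (\ref{one}) on replacing
$x$ by $N$ and $\Delta$ by zero.

To see that this bound is reached, take $q_k=\lfloor Ta_k\rfloor$ for the low
ladders and $q_k=\lfloor\lambda_k\rfloor$ for the high ones. Then
$N-x=O(L^3)$. The ratio $\omega_1/\omega_2$ is a quadratic irrational, so its
continued fraction has bounded partial quotients. Therefore the points
$n\omega_1$, $0\le n\le H$, leave only gaps $O(1/H)$ modulo $\omega_2$. By
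changing $q_1$ and $q_2$ by $O(T^{1/4})$, we can thus place $x$ in the interval
$[N-T^{-1/4},N]$. This eigenvalue is regular and has $\Delta=O(L^2T^{-1/4})$.
We arrive at the main result:
\beq\label{main}
\boxed{\;S_{\max}(N)=\mu N+\frac12\ln\frac{2\pi N}{\rho\,\bar r}
-F\!\left(\frac N{\bar r}\right)+O(N^{-1/9}).\;}
\eeq
It holds for all large real $N$ and for every model of our class. Since the
error tends to zero, it gives the largest degeneracy itself, including the
constant factor.

The size of the correction is governed by the number $K(R)$ of ladders with
$\omega_k\le R$. This is the dimension, over the rationals, of the space
spanned by the $r_i\le R$. Indeed, with $(y)_+=\max(y,0)$,
\beq\label{F2}
F=\frac12\sum_{\omega_k\le2L/\mu}(L-\mu\omega_k+\ln g_{k1})_+
+O\bigl(K(2L/\mu)\bigr).
\eeq
Here $\ln g_{k1}=O(\ln L)$, so that
\beq\label{rank}
S_{\max}=\mu N-\frac\mu2\int_0^{L/\mu}\bigl[K(R)-1\bigr]\,dR
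+O\bigl(K(2L/\mu)\ln L\bigr).
\eeq

Our first example is the spectrum $r=\sqrt{j(j+1)}=\frac12\sqrt{n^2-1}$, where
$n=2j+1\ge2$. As noted in \cite{ag}, a ladder consists here of the solutions of
the Pell equation $n^2-dy^2=1$ with one square-free $d$. These solutions are
the powers of the fundamental one. Writing the latter as $n=\cosh\vartheta$, we
see that the ladder is
\[
n=\cosh l\vartheta,\qquad r=\tfrac12\sinh l\vartheta,\qquad l=1,2,\dots
\]
The ratio $f=\sinh l\vartheta/\sinh\vartheta$ is a polynomial in
$\cosh\vartheta$ with integer coefficients, so our assumptions hold. For
instance, one puncture with $j=3$ has the area of four with $j=1/2$.

Every $n\ge2$ occurs in exactly one ladder, so the number of pairs
$(\vartheta,l)$ with $l\vartheta\le\Theta$ is $\lfloor\cosh\Theta\rfloor-1$.
M\"obius inversion gives
\beq
K(R)=\sum_{l\ge1}\varepsilon_l\bigl(\lfloor\cosh(\Theta/l)\rfloor-1\bigr),
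\qquad\sinh\Theta=2R,
\eeq
where $\varepsilon_l=1,-1,-1,0,-1,1,\dots$ is the M\"obius function. Only
$O(\ln R)$ brackets differ from zero, and the $l$-th one equals
$\frac12(4R)^{1/l}+O(1)$. Substituting in (\ref{rank}) and using
$L=\ln N+O(1)$, we obtain for every fixed $l_0\ge1$
\beq\label{ex1}
S_{\max}=\mu N-\frac{\ln N}4\sum_{l=1}^{l_0}\frac{l\,\varepsilon_l}{l+1}
\left(\frac{4\ln N}\mu\right)^{1/l}+O\bigl((\ln N)^{1+1/(l_0+1)}\bigr).
\eeq
The first terms are
\beq\label{ex1a}
S_{\max}=\mu N-\frac{\ln^2N}{2\mu}+\frac{\ln^{3/2}N}{3\sqrt\mu}
+\frac3{16}\left(\frac4\mu\right)^{1/3}\ln^{4/3}N+O(\ln^{6/5}N).
\eeq
The weights enter this series only through $\mu$. For $g=2j+1$ one has
$\mu=1.722$ \cite{kk}, and the three coefficients are $-0.290$, $0.254$ and
$0.248$. For the counting of \cite{dl}, where $g=2$, one has $\mu=1.492$
\cite{mei}. The terms with $l\ge2$ are due entirely to exact coincidences
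between the areas of different spin configurations. They decrease slowly, so at
a given $N$ one should use (\ref{main}) rather than the series.

The second model of \cite{kk} has $j^u=j^d=j$ and $j^{ud}=0$, so that
$r=2\sqrt{j(j+1)}$, $g=1$ and $\mu=0.508$. Its ladders are the previous ones
stretched by a factor of two. Therefore (\ref{ex1}) holds with $\mu$ replaced
by $2\mu$ in the correction terms:
\beq
S_{\max}=\mu N-\frac{\ln^2N}{4\mu}+\frac{\ln^{3/2}N}{3\sqrt{2\mu}}
+O(\ln^{4/3}N).
\eeq

We come to the complete spectrum (\ref{area}). In terms of the integers
$\sigma=2(j^u+j^d+1)$, $\tau=2(j^u-j^d)$ and $n=2j^{ud}+1$, it reads
\beq\label{M}
M\equiv4r^2=\tau^2+(\sigma-n)(\sigma+n)-3,
\eeq
where $|\tau|<n<\sigma$ and $\sigma\equiv\tau\equiv n+1\pmod2$. Hence
$M\equiv0$ or $3\pmod4$. Conversely, given such an $M>0$, every
$\tau\equiv M\pmod2$ with $\tau^2+2|\tau|\le M$ yields a solution
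$\sigma=n+1=(M+4-\tau^2)/2$. All these $M$ therefore occur, and their total
weight $G(M)$, the sum of $n$ over the solutions, is at least $cM^{3/2}$. On
the other hand, summing $n<\sigma+n$ over $\tau$ and over the two factors in
(\ref{M}), we get $\sum_{M\le M_0}G(M)=O(M_0^{5/2})$. The first bound gives
$|\ln(G/M^{3/2})|\le C+G/M^{3/2}$, and the second then implies
\beq\label{G}
\sum_{M\le M_0}\bigl|\ln\bigl(G(M)/M_0^{3/2}\bigr)\bigr|=O(M_0),
\eeq
the sum being over the allowed $M$.

The lowest members of the ladders are $M=d$ for square-free $d\equiv3$, and
$M=4d$ for square-free $d\equiv1,2\pmod4$. Every other allowed $M$ is one of
these times a square, so our assumptions hold again. This ladder structure was
found by Ansari \cite{ans}. Each of the three residue classes contains
$2y/\pi^2+O(\sqrt y)$ square-free numbers up to $y$, whence
$K(R)=12R^2/\pi^2+O(R)$. By (\ref{G}), replacing $\ln g_{k1}$ by $3\ln L$
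changes (\ref{F2}) by $O(L^2)$. Thus
$F=\frac\mu2\int_0^{(L+3\ln L)/\mu}K(R)\,dR+O(L^2)$, and
\beq\label{ex3}
S_{\max}=\mu N-\frac2{\pi^2\mu^2}\bigl(\ln^3N+9\ln^2N\,\ln\ln N\bigr)
+O(\ln^2N).
\eeq
The estimate $\ln^2N$ of \cite{kk} is therefore correct for the two simplified
models, but does not extend, as was asserted there, to the general one. This
conclusion applies as well to a single term of (\ref{D}), which cannot exceed
the whole sum.

For a black hole horizon one imposes in addition either the projection
constraint $\sum m=0$, or the requirement that the spins form a singlet. We
treat both in the first and third models, with $j=j^{ud}$ in the latter. Sorts
with different $j$ are now kept distinct. The projection $m$ runs from $-j$ to
$j$; for the projection constraint we allow also the choice $m=\pm j$ of
\cite{dl}. Let $v_i$ be the mean of $m^2$ for the sort $i$, and put
$\bar v=\sum p_iv_i$, $V=\sum\nu_iv_i$.

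In both spectra $2j\equiv4r^2\pmod2$, so that
$2\sum m\equiv\sum_k4\omega_k^2q_k\pmod2$. This parity depends on $x$ alone.
Only the ``even'' eigenvalues, for which it vanishes, survive either
constraint. Call a configuration $\{\nu_i\}$ good if it has no puncture with
$r>L^5$, has at least $cT$ punctures with $j=1/2$, and obeys
$|V-T\bar v|\le T^{2/3}$. We show below that, for a small enough $c$, the other
configurations contribute at most $e^{-cL^4}$ to the sum of $D(x)e^{-\mu x}$
over $|x-N|\le\sqrt T$.

For a configuration with even $x$, the fraction of states with $\sum m=0$ is
\beq
\int_{-\pi}^\pi\frac{d\theta}{2\pi}\prod_i\chi_i(\theta)^{\nu_i},\qquad
\chi_i(\theta)=\frac1{g_i}\sum_m\cos m\theta .
\eeq
The number of singlets is the difference of the numbers of states with
$\sum m=0$ and $\sum m=1$, which amounts to inserting $1-\cos\theta$. Let the
configuration be good. For $|\theta|>L/\sqrt T$, the factors
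$\cos(\theta/2)$ bound the product by $e^{-cL^2}$. For smaller $\theta$ it
equals $\exp[-V\theta^2/2+O(L^C/T)]$, because there are $O(T)$ punctures, each
with $j\le Cr^2\le CL^{10}$. The fraction is thus
$\kappa\,[1+O(T^{-1/3})]$, where
\beq\label{kappa}
\kappa=(2\pi\bar vT)^{-1/2}\quad\mbox{(projection)},\qquad
\kappa=(8\pi\bar v^3T^3)^{-1/2}\quad\mbox{(singlet)}.
\eeq
The eigenvalue constructed before (\ref{main}) can be taken even. Indeed,
$4\omega_1^2=3$, so we first fix the parity by the choice of $q_1$, and then
adjust $q_1$ and $q_2$ in steps of two. Hence the constrained maximum is
\beq\label{con}
S^{\rm con}_{\max}(N)=S_{\max}(N)+\ln\kappa+O(N^{-1/9}),
\eeq
and the expansions (\ref{ex1}) and (\ref{ex3}) hold for it unchanged.

One may ask whether the maximum is representative. Choose a state at random,
with equal probabilities, among all states with $x\le N$, in any of the three
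models. Put
\beq
K=K(L/\mu),\qquad
\bar\Delta=\sum_k\sum_q{\cal P}(q,\lambda_k)\,\delta(q,\lambda_k).
\eeq
We first study the quantity
$\Delta'=\frac12\sum_{{\rm low},\,k\ge3}z_k^2+\sum_{\rm high}\delta(q_k,\lambda_k)$
under $P_t$, with $q_k=Y_k$ and $s$ fixed. By (\ref{high}), the high $Y_k$ can
be replaced by Poisson variables with means $\lambda_k$, at the cost of $o(1)$
in any probability.

Let $q$ be a Poisson variable with mean $\lambda\ge1$, and
$z=(q-\lambda)/\sqrt\lambda$. The Stirling formula gives
$\delta=z^2/2+O\bigl((1+|z|^3)/\sqrt\lambda\bigr)$ for all $q$; when
$|q-\lambda|>\lambda/2$, it suffices to use $\delta=O(1+z^2)$. So the mean and
the variance of $\delta$ are $\frac12+O(\lambda^{-1/2})$, and its third moment
is bounded. For $\lambda<1$ we have $\delta=q\ln(1/\lambda)+\ln q!$, and its
first three moments are $O(\lambda^{1/2})$. These errors add up to $O(1)$
outside a strip $|\mu\omega_k-L|\le C\ln L$, which contains $O(K\ln L/L)$
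ladders. Therefore
\beq
\bar\Delta=\tfrac12K\,\bigl[1+O(\ln L/L)\bigr].
\eeq
For a low ladder, $z_k$ has mean $su_k$, variance $t/T$, and higher cumulants
$O(T^{-1/8})$. The mean and the variance of $z_k^2/2$ are then
$\frac12+O(u_k^2+T^{-1/8})$, and its third moment is bounded. Thus $\Delta'$ is
a sum of independent terms with mean $\bar\Delta+O(1)$, variance
$\frac12K[1+o(1)]$, and third moments adding up to $O(K)$. By the Lyapunov
theorem, $\zeta=(\Delta'-\bar\Delta)/\sqrt{K/2}$ tends to a standard normal
variable.

Moreover, $\zeta$ is asymptotically independent of
$\xi=T^{-1/2}\sum_{k\ge3}\omega_k(Y_k-Ta_k)$. The reason is that $\xi$ is
approximated in mean square, uniformly in $T$, by a finite number of its terms,
while a finite number of ladders do not affect the limit of $\zeta$.

It remains to pass to the uniform choice of a state. By (\ref{poi}), the number
of states with $x\le N$ and $x$ in a given set ${\cal E}$, divided by
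$e^{\mu N}$, is
\beq\label{cum}
\int ds\,\sqrt T\,\bigl\langle\varphi(N-X)\,1_{\cal E}(X)\bigr\rangle_t,
\eeq
where $\varphi(y)=e^{-\mu y}$ for $y\ge0$ and $\varphi(y)=0$ for $y<0$. Now,
$D(x)e^{-\mu x}$ is the renewal measure of a non-lattice distribution with mean
$\bar r$. By the key renewal theorem \cite{fel}, (\ref{cum}) tends to
$\int\varphi/\bar r=1/(\mu\bar r)$ when ${\cal E}$ is the whole spectrum.

Average in (\ref{cum}) first over $q_1$ and $q_2$, using (\ref{A}); the values
outside its range are negligible by (\ref{bern}). The Gaussian factors vary
only on the scale $\sqrt T$. The sum of $\varphi$ over $q_2$ is a periodic
function of $q_1\omega_1$, with period $\omega_2$ and mean $1/(\mu\omega_2)$.
Since $\omega_1/\omega_2$ is irrational, Weyl's equidistribution theorem allows
us to replace this function by its mean on any long run of consecutive $q_1$.
So the average of $\sqrt T\varphi$ over $q_1,q_2$ is
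$\mu^{-1}\gamma_s(-\xi)+o(1)$, uniformly for bounded $\xi$. Here $\gamma_s$ is
the limiting Gaussian density of $T^{-1/2}\sum_{k=1,2}\omega_k(Y_k-Ta_k)$. Each
parity of $q_1$ supplies one half of this value.

The average of $\gamma_s(-\xi)$ tends to the density at zero of a Gaussian with
mean $s\bar r$ and variance $\sum p_ir_i^2$, whose integral over $s$ is
$1/\bar r$. Let $\Phi$ be the standard normal distribution function. By Fatou's
lemma, the lower limits of (\ref{cum}) for the sets $\zeta\le y$ and $\zeta>y$
are at least $\Phi(y)/(\mu\bar r)$ and $[1-\Phi(y)]/(\mu\bar r)$. These bounds
exhaust the total, so both are the true limits.

The same lower bound, with $|z_1|$, $|z_2|$ and $|\sum_{\rm low}u_kz_k|$
restricted by a large constant, comes arbitrarily close to the total, since
these variables have bounded mean squares at fixed $s$. Hence
$\Delta-\Delta'$ is bounded in probability. So is $N-x$, by the renewal
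theorem, and irregular eigenvalues are negligible by (\ref{B}). Comparing
(\ref{one}) with (\ref{main}), we conclude that
\beq\label{clt}
{\rm Prob}\left\{S_{\max}(N)-S(x)\le\bar\Delta+y\sqrt{K/2}\right\}
\longrightarrow\Phi(y).
\eeq
The argument applies to even and odd $x$ separately. Up to the negligible
errors found above, a constraint multiplies all even $D(x)$ by the same factor
(\ref{kappa}), so (\ref{clt}) holds for the constrained countings too.

A typical state thus falls short of the maximum by about $\ln N/\mu$ in the
first model, and by about $6\ln^2N/(\pi^2\mu^2)$ in the third. These amounts
lie within the remainders of (\ref{ex1}) and (\ref{ex3}). Both expansions
therefore describe almost all states, with no assumption that the entropy is
maximal.

We now prove the postponed estimates, beginning with (\ref{A}). Put
$\lambda=tp_{k1}\ge T^{1/4}/2$ and
$\psi(\beta)=\sum_f(p_{kf}/p_{k1})(e^{\beta f}-1)$. By (\ref{tail}), uniformly
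in $k$, we have $1\le\psi''(0)\le C$, and $|\psi'''|\le C$ in a strip
$|{\rm Re}\,\beta|\le c$. The equation $\lambda\psi'(\beta)=q$ has a real root
$\beta=y/\sqrt{\lambda\psi''(0)}+O(y^2/\lambda)$, and Fourier inversion gives
\[
P_t(Y_k=q)=e^{\lambda\psi(\beta)-\beta q}\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,
e^{\lambda[\psi(\beta+i\theta)-\psi(\beta)-i\theta\psi'(\beta)]}.
\]
The exponent in front is $-y^2/2+O(|y|^3/\sqrt\lambda)$. The square bracket is
$-\psi''(\beta)\theta^2/2+O(|\theta|^3)$, and its real part is at most
$-e^\beta(1-\cos\theta)\le-c\theta^2$, owing to the term $f=1$. The integrand
therefore differs from $e^{-\lambda\psi''(\beta)\theta^2/2}$ by at most
$C\lambda|\theta|^3e^{-c\lambda\theta^2}$, and the integral is
$[2\pi\lambda\psi''(\beta)]^{-1/2}[1+O(\lambda^{-1/2})]$. Finally,
$\lambda\psi''(\beta)=tb_k[1+O(|y|/\sqrt\lambda)]$. This proves (\ref{A}).

The sum in (\ref{B}) is the integral over $t$ of the probability that $X$ is
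irregular and $|X-N|\le\sqrt T$. Since $\langle X\rangle_t=N+s\bar r\sqrt T$,
inequality (\ref{bern}) bounds the integrand by $2e^{-cL^2|s|}$ when
$|s|>L^2/2$. For $|s|\le L^2/2$, we take the conditions (\ref{reg}) in turn. If
$|z_k|>L^2$ for a low $k$, then $|Y_k-ta_k|\ge\frac12L^2\sqrt{Tb_k}$, because
$u_k\le1$. This has probability at most $2e^{-cL^4}$. By (\ref{tail}) and
(\ref{high}),
\[
\Bigl\langle\exp\sum_{\rm high}Y_k\Bigr\rangle_t
=\exp\Bigl[t\sum_{\rm high}\sum_fp_{kf}(e^f-1)\Bigr]\le\exp(L^CT^{1/4}),
\]
so the second condition fails with probability at most $\exp(-T^{1/3}/2)$. The
third fails with probability at most $t\sum_{r_i>L^4}p_i\le e^{-cL^4}$. Summing
and integrating over $t$, we obtain (\ref{B}).

The configurations which are not good are treated with the same division of the
range of $s$. For $|s|\le L^2/2$, a puncture with $r>L^5$ is present with
probability at most $e^{-cL^5}$. By (\ref{bern}), there are too few spins $1/2$
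with probability at most $e^{-cT}$. For the condition on $V$ we apply
(\ref{bern}) with the bounded coefficients $\phi_i=v_i/L^{20}$ for
$r_i\le L^5$, and $\phi_i=0$ otherwise. It gives a probability at most
$2\exp(-cT^{1/3}/L^{40})$. This completes the derivation.

Let us finally compare these results with the familiar corrections
$-\frac12\ln N$ and $-\frac32\ln N$ of \cite{mei,gm,km,su2}. There is no
conflict between them. Those terms are the price of the constraint, and they
reappear in (\ref{con}). The term $F$ is the price of fixing the area exactly,
and it is absent from a count summed over an interval of fixed width. At a
sharp value of the area it is by far the larger of the two: for the spectrum
$\sqrt{j(j+1)}$, each of the infinitely many nonzero terms of (\ref{ex1})
eventually exceeds any multiple of $\ln N$.

\begin{thebibliography}{99}

\bibitem{rs} C. Rovelli and L. Smolin, Nucl. Phys. B {\bf 442}, 593 (1995).

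\bibitem{al} A. Ashtekar and J. Lewandowski, Class. Quantum Grav. {\bf 14},
A55 (1997).

\bibitem{kk} I.B. Khriplovich and R.V. Korkin, {\it How is the maximum entropy
of a quantized surface related to its area?}, JETP {\bf 95}, 1 (2002).

\bibitem{mei} K.A. Meissner, Class. Quantum Grav. {\bf 21}, 5245 (2004).

\bibitem{cb} X. Cao and A. Barrau, arXiv:1111.1975.

\bibitem{dl} M. Domaga{\l}a and J. Lewandowski, Class. Quantum Grav. {\bf 21},
5233 (2004).

\bibitem{gm} A. Ghosh and P. Mitra, {\it Counting black hole microscopic states
in loop quantum gravity}, hep-th/0605125.

\bibitem{km} R.K. Kaul and P. Majumdar, Phys. Rev. Lett. {\bf 84}, 5255 (2000).

\bibitem{enp} J. Engle, K. Noui and A. Perez, Phys. Rev. Lett. {\bf 105},
031302 (2010).

\bibitem{su2} I. Agullo, J.F. Barbero G., E.F. Borja, J. Diaz-Polo and
E.J.S. Villase\~nor, Phys. Rev. D {\bf 80}, 084006 (2009).

\bibitem{ag} I. Agullo, J.F. Barbero G., J. Diaz-Polo, E. Fernandez-Borja and
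E.J.S. Villase\~nor, arXiv:0802.4077; arXiv:1101.3660.

\bibitem{adf} I. Agullo, J. Diaz-Polo and E. Fernandez-Borja, arXiv:0802.3188.

\bibitem{bv2} J.F. Barbero G. and E.J.S. Villase\~nor, arXiv:1101.3662.

\bibitem{bv} J.F. Barbero G. and E.J.S. Villase\~nor, arXiv:0810.1599.

\bibitem{fine} A. Ghosh and P. Mitra, {\it Fine-grained state counting for
black holes in loop quantum gravity}, arXiv:0809.4170.

\bibitem{bes} A.S. Besicovitch, J. London Math. Soc. {\bf 15}, 3 (1940).

\bibitem{ans} M.H. Ansari, {\it Spectroscopy of a canonically quantized
horizon}, hep-th/0607081.

\bibitem{fel} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, vol.~II, 2nd ed. (Wiley, 1971), ch.~XI.

\end{thebibliography}

\end{document}
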